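\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dive}{div}

\title[Smooth travelling waves up to the speed of sound]
{Smooth travelling waves up to the speed of sound for the
easy-plane Landau--Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every speed $c\in[3/4,1]$, we obtain a smooth nonconstant
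finite-energy travelling wave of the easy-plane Landau--Lifshitz
equation on $\R^3$. The profiles are axially symmetric and have least
action in this class. Smooth three-dimensional waves were previously
known only at small speeds, and the wave with $c=1$ disproves the
conjectured nonexistence at the speed of sound. We also show that every
axially symmetric finite-energy weak travelling wave on $\R^3$ is smooth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and the travelling-wave problem}

In suitable units, the magnetisation of an undamped ferromagnet with an
easy plane obeys the Landau--Lifshitz equation
\[
\partial_tm+m\times(\Delta m-m_3e_3)=0,\qquad
m:\R^d\times\R\longrightarrow\Sph^2,
\]
which formally conserves the energy
$E(m)=\frac12\int_{\R^d}(|\nabla m|^2+m_3^2)$. A travelling wave with
speed $c$ is a solution $m=u(x_1-ct,x_2,\dots,x_d)$. Its profile satisfies
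\begin{equation}\label{eq:main}
\Delta u+\bigl(|\nabla u|^2+u_3^2\bigr)u-u_3e_3+c\,u\times\partial_1u=0.
\end{equation}
A \emph{weak solution} is a map $u\in H^1_{\rm loc}(\R^d;\Sph^2)$ that
satisfies \eqref{eq:main} in distributions. Testing with fields of the
form $u\times\varphi$ shows that this is equivalent to
\begin{equation}\label{eq:conservation}
\dive(u\times\nabla u)=u_3\,u\times e_3+c\,\partial_1u .
\end{equation}
Linear waves about $e_1$ have phase speed $(1+|\xi|^2)^{1/2}$, so $c=1$
plays the role of the speed of sound.

\medskip

Juneman, Li and Wei~\cite{JLW} recently proved that \eqref{eq:main} has a
nonconstant finite-energy weak solution for every $d\ge2$ and every
$c\in(0,1)$. For $d=3$ their profiles are not known to be smooth, and
those of small energy are not even uniformly continuous. They leave the
existence of smooth three-dimensional waves as an open problem.

Our main result provides such waves on the upper quarter of the subsonic
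range, and also at its endpoint. We call a map on $\R^3$ \emph{axially
symmetric} if it depends only on $x_1$ and $(x_2^2+x_3^2)^{1/2}$. The
action $J_c$ of such a map is defined in \eqref{eq:action}.

\begin{theorem}[Smooth waves up to the speed of sound]\label{thm:main}
For every $c\in[3/4,1]$, equation \eqref{eq:main} has a nonconstant
axially symmetric solution $u\in C^\infty(\R^3;\Sph^2)$ with
$E(u)<\infty$. All its derivatives are bounded, and it tends to $e_1$ at
infinity. It has the least action among all nonconstant axially symmetric
finite-energy solutions with speed $c$, and $J_c(u)<4\pi^2/c$.
\end{theorem}

According to de Laire~\cite[Section~1.2]{deLaire}, Papanicolaou and
Spathis~\cite{PS} conjectured that there are no nonconstant finite-energy
waves with $c\ge1$. Theorem~\ref{thm:main} shows that this is false for
$d=3$ and $c=1$.

The smoothness in Theorem~\ref{thm:main} comes from the symmetry alone.
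No minimality, stationarity or smallness is needed.

\begin{theorem}[Regularity under axial symmetry]\label{thm:regularity}
Let $c\in\R$. Every axially symmetric finite-energy weak solution of
\eqref{eq:main} on $\R^3$ is smooth, and all its derivatives are bounded.
\end{theorem}

Theorem~\ref{thm:main} falls short of the statement one would most like,
namely smooth waves for every $c\in(0,1]$. We prove its conclusion for
all $c\in(c_*,1]$, where $c_*<3/4$ is the variational constant
\eqref{eq:cstar}. The speeds between $c_*$ and the small-speed regime
of~\cite{LinWei} remain open, and we prove nothing new for $d\ge4$.

\subsection{Previous results}

Papanicolaou and Spathis~\cite{PS} computed branches of waves numerically
in dimensions two and three. Lin and Wei~\cite{LinWei} constructed smooth
vortex pairs and vortex rings for sufficiently small $c>0$ by a
perturbation argument. To our knowledge, this was the only existence
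result for smooth waves on $\R^3$. In the plane, the waves of~\cite{JLW}
are smooth at all subsonic speeds. In higher dimensions they are weak
limits of maps with prescribed topological defects, following an idea
that Ziener~\cite{Ziener} used for harmonic maps.

De Laire~\cite[Theorem~1.1]{deLaire} proved that nonconstant uniformly
continuous waves on $\R^3$ with $0<c\le1$ have energy bounded below by a
positive constant. By Theorem~\ref{thm:regularity}, the small-energy
waves of~\cite{JLW} therefore cannot be axially symmetric. He also
classified the finite-energy solutions on the
line~\cite[Proposition~1.3]{deLaire}. They are constant if $c\ge1$. If
$0\le c<1$, a nonconstant one is, up to the symmetries of the equation,
\begin{equation}\label{eq:soliton}
\bigl(c\sech(\nu x_1),\ \tanh(\nu x_1),\ \nu\sech(\nu x_1)\bigr),
\qquad \nu=\sqrt{1-c^2}.
\end{equation}
In particular, its limits at $\pm\infty$ are antipodal.

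\subsection{Relation with the Gross--Pitaevskii equation}

For the Gross--Pitaevskii equation, waves exist at every subsonic speed.
This is due to Mari\c s~\cite{Maris} for $d\ge3$ and to Gui, Lai, Qin and
Wei~\cite{GLQW} for $d=2$. Mari\c s minimises the action under a Pohozaev
constraint. We use the same principle, in the scale-invariant form that
Brezis and Lieb~\cite{BrezisLieb} used for planar vector field equations.
Two features of the sphere-valued problem are different.

First, a minimising sequence can concentrate a harmonic sphere along a
circle. A collapsed ring of radius $\rho$ has action
$2\pi(4\pi\rho-2\pi c\rho^2)$, whose maximum is $4\pi^2/c$. As in the
work of Brezis and Nirenberg~\cite{BN} and Brezis and Coron~\cite{BC}, we
recover compactness below this threshold. This is the source of the
restriction $c>c_*$. A formal computation gives the rings
of~\cite{LinWei} an action of order $c^{-1}\log^2c$. We therefore do not
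expect minimisation to reach small speeds, although we do not prove this.

Second, the limit $c\to1$ behaves differently. Three-dimensional
Gross--Pitaevskii ground states spread out and, after rescaling, converge
to solitary waves of the Kadomtsev--Petviashvili equation~\cite{CM}. Here
the nonlinearity is cubic near the equator, and the cubic
Kadomtsev--Petviashvili equation has no solitary waves on
$\R^3$~\cite{dBS}. This suggests that our waves stay localised, and we
prove that their energy is indeed bounded as $c\to1$.

\subsection{Ideas of the proof and organisation of the paper}

We regard an axially symmetric map as a family of loops on $\Sph^2$,
indexed by the distance $r$ to the axis. Section~\ref{sec:framework}
expresses the momentum through the area $p(r)$ enclosed by these loops
and sets up the minimisation problem. We take three devices
from~\cite[Sections~3.2, 5.1 and~15]{JLW}: the area function, the
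splitting of the area form by a cutoff on the target, and the passage to
weak limits by compactly supported target rotations. For the last of
these, see also~\cite{Ziener}.

Section~\ref{sec:regularity} proves Theorem~\ref{thm:regularity}. A radial
balance law shows that the Dirichlet integral over a meridian half-plane
is finite \emph{without} the weight $r$. This gives the smallness needed
for $\varepsilon$-regularity at every point of the axis. Consequently, to
obtain a smooth wave it is enough to find a nonconstant weak limit.

Section~\ref{sec:comparison} gives an explicit map below the threshold at
$c=3/4$. Section~\ref{sec:compactness} uses the quantisation of area to
exclude constant limits below the threshold, which settles the case
$c<1$. In Section~\ref{sec:sonic} we let $c\to1$. The action then no
longer controls the energy. We replace the energy by a smaller form $G$
that remains coercive, and recover the energy bound from the fourth-order
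equation for $u_3$ derived by de Laire~\cite[Section~1.3]{deLaire}.

\section{The axially symmetric variational framework}\label{sec:framework}

From now on $d=3$. We write $x=x_1$, $r=(x_2^2+x_3^2)^{1/2}$ and
$\Pi=\R\times(0,\infty)$, and set
\[
h=u_3,\qquad q=u\cdot(u_x\times u_r),\qquad
\av f=\int_0^\infty f(r)\,r\dd r .
\]
The longitude on $\Sph^2$ is denoted by $\theta$, so the area form is
$\omega=\mathrm d\theta\wedge\mathrm dh$.

Let $\X$ be the set of axially symmetric maps
$u\in H^1_{\rm loc}(\R^3;\Sph^2)$ with $E(u)<\infty$ and
$u-e_1\in L^6(\R^3)$. These maps satisfy
$\|u-e_1\|_6\le C\|\nabla u\|_2$. By the Sobolev inequality, every
axially symmetric finite-energy map belongs to $\X$ after a constant
rotation about $e_3$.

\subsection{Slices and the area function}

Fix $u\in\X$. For almost every $r$, the slice $u(\cdot,r)$ is locally
absolutely continuous and tends to $e_1$ as $x\to\pm\infty$. Define
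\[
a(r)=\frac12\int_\R|u_r|^2\dd x,\qquad
k(r)=\frac12\int_\R|u_x|^2\dd x,\qquad
v(r)=\frac12\int_\R h^2\dd x,\qquad \ell=k+v,
\]
and put $A=\av a$, $K=\av k$, $V=\av v$. Thus $E=2\pi(A+K+V)$. The area
function is
\begin{equation}\label{eq:p}
p(r)=-\int_r^\infty\!\!\int_\R q\dd x\dd r',\qquad
\text{so that}\qquad |p'|\le2\sqrt{ak}\le a+k .
\end{equation}
We shall often use the following inequalities. If $R\ge0$ and $f$ is
locally absolutely continuous on $(R,\infty)$ and vanishes at infinity,
then, with $M=\int_R^\infty|f'|\,r\dd r$,
\begin{equation}\label{eq:radial}
\sup_{r>R}r|f(r)|\le M,\qquad \int_R^\infty|f|\dd r\le M,\qquad
\int_R^\infty f^2\,r\dd r\le\frac12M^2 .
\end{equation}
They follow from $|f(r)|\le\int_r^\infty|f'|$, Fubini's theorem and
$\min(s,s')^2\le ss'$.

Let $0<\delta<1$, and let $\phi$ be a smooth odd nondecreasing function on
$[-1,1]$ with $\phi=0$ on $[-\delta,\delta]$ and $\phi(1)=1$. The one-form
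$\alpha=(h-\phi(h))\dd\theta$ is smooth on the whole sphere. It satisfies
$|\alpha|\le C_\phi|h|$ and $\mathrm d\alpha=(\phi'(h)-1)\omega$. Set
\[
N(r)=-\int_r^\infty\!\!\int_\R\phi'(h)\,q\dd x\dd r'.
\]

\begin{lemma}[Quantisation of area]\label{lem:area}
For almost every $r$,
\begin{equation}\label{eq:split}
p(r)=\int_\R\alpha(u_x)\dd x+N(r).
\end{equation}
Moreover, $N(r)\in2\pi\Z$ if $|h|\le\delta$ on the slice, and
$N(r)\in4\pi\Z$ if $|u-e_1|\le\delta$ on the slice.
\end{lemma}

\begin{proof}
Extending $\alpha$ to $\R^3$ and mollifying $u$ gives
$\partial_r\alpha(u_x)-\partial_x\alpha(u_r)=(1-\phi'(h))q$ in
$\mathcal D'(\Pi)$. Both $\alpha(u_x)$ and $\alpha(u_r)$ are bounded by
$C|h||\nabla u|$, so we may integrate in $x$. Hence the two sides of
\eqref{eq:split} differ by a constant. The constant is zero, because $p$
and $N$ vanish at infinity and $|\int\alpha(u_x)\dd x|\le C\ell$.

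Suppose next that the slice lies in a closed round disc
$D\subsetneq\Sph^2$, and let $\beta$ be a smooth two-form vanishing on
$D$. Let $\varpi:\Sph^2\to D$ be the Lipschitz retraction given by
inversion in $\partial D$. Put $U(x,r')=u(x,r')$ for $r'>r$, and
$U(x,r')=\varpi(u(x,2r-r'))$ for $r'<r$. Then $\nabla U\in L^2(\R^2)$, so
$U$ defines an element of $H^1(\Sph^2;\Sph^2)$. Smooth maps are dense in
this space~\cite{SU}, and the degree formula gives
\[
\int_{\{r'>r\}}u^*\beta=\int_{\R^2}U^*\beta\in\Z\int_{\Sph^2}\beta .
\]
For the first case, apply this to the northern and southern halves of
$\phi'(h)\omega$. Each has integral $2\pi$, and the corresponding discs
are $\{\pm h\le\delta\}$. For the second case, apply it to
$\phi'(h)\omega$ and $D=\{\xi:|\xi-e_1|\le\delta\}$.
\end{proof}

\begin{lemma}[Slices of small energy]\label{lem:small}
For almost every $r$,
\begin{equation}\label{eq:height}
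\sup_xh^2\le\|h\|_{L^2(\R)}\|h_x\|_{L^2(\R)}\le\ell .
\end{equation}
If $|p|\le\pi$, then $|p|\le2\pi\ell$. If also $\ell\le1/2$, then
$p=\int_\R h\theta_x\dd x$. In particular, $\av{|p|}<\infty$.
\end{lemma}

\begin{proof}
To obtain \eqref{eq:height}, integrate $(h^2)_x$ from both ends of the
line. Let $|p|\le\pi$. If $\ell>1/2$, the bound on $p$ is immediate. If
$\ell\le1/2$, use Lemma~\ref{lem:area} with $\delta^2=1/2$. On the slice,
$\alpha(u_x)=h\theta_x$ and $|\theta_x|\le\sqrt2|u_x|$, so
$|\int h\theta_x|\le\sqrt2\,\ell<\pi$. This forces $N=0$. Finally,
$r|p(r)|$ is bounded by \eqref{eq:radial}, and $|p|\le2\pi\ell$ for large
$r$.
\end{proof}

\subsection{The constrained problem}

We define the momentum, the constraint functional and the action by
\begin{equation}\label{eq:action}
P=\av p,\qquad B_c=K+V-cP,\qquad J_c=E-2\pi cP=2\pi(A+B_c).
\end{equation}
Replacing $u$ by $u(x/\sigma,r/\lambda)$ transforms
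\begin{equation}\label{eq:dilation}
(A,K,V,P)\longmapsto
(\sigma A,\ \lambda^2\sigma^{-1}K,\ \lambda^2\sigma V,\ \lambda^2P).
\end{equation}
For $c>0$ we consider
\[
\mathfrak m(c)=\inf\{A(u):u\in\X,\ u\ne e_1,\ B_c(u)\le0\}.
\]
If $c'<c$ and $B_{c'}(u)\le0$, the dilation with $\sigma=c'/c$ gives a map
with $B_c\le0$. Hence $c\,\mathfrak m(c)$ is nonincreasing. We set
\begin{equation}\label{eq:cstar}
c_*=\inf\{c>0:c\,\mathfrak m(c)<2\pi\}.
\end{equation}

At $c=1$, the role of the longitudinal energy is taken by
\[
\mathsf g=\tfrac12|u\times u_x-h(e_3-hu)|^2,\qquad
g(r)=\int_\R\mathsf g\dd x,\qquad G=\av g .
\]
Put $w=p-v$. Since $w'=\int u_r\cdot(u\times u_x-h(e_3-hu))\dd x$, we have
\begin{equation}\label{eq:w}
|w'|\le2\sqrt{ag},\qquad g\le2\ell .
\end{equation}
Also $\av{|w|}<\infty$, so $w$ vanishes at infinity and \eqref{eq:radial}
applies to it. Write $\mathsf l=\frac12(|u_x|^2+h^2)$. Where $|h|<1$,
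direct expansion gives
\begin{equation}\label{eq:densities}
2\mathsf g=\frac{h_x^2}{1-h^2}+(1-h^2)(\theta_x-h)^2,\qquad
\mathsf l-h\theta_x\ge\mathsf g-\tfrac12h^2\theta_x^2 .
\end{equation}

\subsection{Target rotations}

For an axially symmetric $\Phi\in C_c^\infty(\R^3;\R^3)$, let
$u^\tau=\exp(\tau[\Phi\times])u\in\X$. Define
\begin{align*}
A'(u)[\Phi]&=\int_\Pi(u\times u_r)\cdot\Phi_r\,r\dd x\dd r,\\
B_c'(u)[\Phi]&=\int_\Pi\bigl[(u\times u_x)\cdot\Phi_x
 +h(u\times e_3)\cdot\Phi+c\,u_x\cdot\Phi\bigr]r\dd x\dd r .
\end{align*}
A general test field can be averaged around the axis. Therefore $u\in\X$
solves \eqref{eq:conservation} if and only if $A'(u)+B_c'(u)=0$.

\begin{lemma}[Increments under rotations]\label{lem:rotation}
The derivatives of $A(u^\tau)$ and $B_c(u^\tau)$ in $\tau$ are
$A'(u^\tau)[\Phi]$ and $B_c'(u^\tau)[\Phi]$. If $u_n,u\in\X$ and
$u_n\rightharpoonup u$ in $H^1_{\rm loc}$, then for every fixed $\tau$
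\[
A(u_n^\tau)-A(u_n)\to A(u^\tau)-A(u),\qquad
B_c(u_n^\tau)-B_c(u_n)\to B_c(u^\tau)-B_c(u).
\]
\end{lemma}

\begin{proof}
The formulas for $A$, $K$ and $V$ follow from
$\partial_\tau u^\tau=\Phi\times u^\tau$. For the momentum, rotation
invariance of the triple product gives
$\partial_\tau q=\Phi_x\cdot u^\tau_r-\Phi_r\cdot u^\tau_x$. Integration
yields $\partial_\tau p=-\int\Phi\cdot u^\tau_x\dd x$, as required.

The functionals $A'$ and $B_c'$ are local and affine in the gradient.
They therefore converge along $u_n^\tau$, with bounds that are locally
uniform in $\tau$. Integrating in $\tau$ completes the proof.
\end{proof}

\begin{lemma}[Nondegeneracy]\label{lem:nondegenerate}
If $c>0$ and $u\in\X\setminus\{e_1\}$, then $A'(u)\ne0$ and
$B_c'(u)\ne0$.
\end{lemma}

\begin{proof}
If $A'(u)=0$, then $r\,u\times u_r$ is independent of $r$. Since
$A<\infty$, it vanishes. Thus $u_r=0$, and $u-e_1\in L^6$ gives $u=e_1$.
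If $B_c'(u)=0$, almost every slice is a finite-energy solution of the
one-dimensional equation with limit $e_1$ at both ends. By the
classification \eqref{eq:soliton}, it is constant.
\end{proof}

\section{Regularity of axially symmetric waves}\label{sec:regularity}

In this section $c\in\R$, and $u\in\X$ is a weak solution of
\eqref{eq:main}. We prove smoothness off the axis first. This justifies a
balance law in $r$, which in turn controls $u$ near the axis.

\subsection{Smoothness away from the axis}

We use the following case of a theorem of
Sharp~\cite[Theorem~1.2]{Sharp}, which builds on~\cite{RS}. On the unit
ball of $\R^3$, put
$\|F\|_M^2=\sup_{z,s}s^{-1}\int_{B_s(z)\cap B_1}|F|^2$. Suppose that
$U\in H^1(B_1;\R^3)$ solves $-\Delta U=\Omega\cdot\nabla U+f$, where
$\Omega$ is antisymmetric, $f\in L^2$ and $\|\nabla U\|_M<\infty$. If
$\|\Omega\|_M$ is below an absolute constant, then
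\begin{equation}\label{eq:sharp}
\|\nabla U\|_{L^4(B_{1/2})}\le C(\|U\|_{L^1(B_1)}+\|f\|_{L^2(B_1)}).
\end{equation}

\begin{lemma}[A planar criterion]\label{lem:criterion}
The map $u$ is smooth for $r>0$. If
$\int_\Pi|\nabla u|^2\dd x\dd r<\infty$, then $u$ is smooth on $\R^3$ and
all its derivatives are bounded.
\end{lemma}

\begin{proof}
Equation \eqref{eq:main} has the above form with
$\Omega_{ij}=u_i\nabla u_j-u_j\nabla u_i$ and
$f=h^2u-he_3+c\,u\times u_x\in L^2(\R^3)$. A circle meets a ball of radius
$s$ in an arc of length at most $2\pi s$. Hence
\[
s^{-1}\int_{B_s(z)}|\nabla u|^2\le2\pi\int_{D_s\cap\Pi}|\nabla u|^2\dd x\dd r,
\]
where $D_s$ is the planar disc of radius $s$ about the $(x,r)$-coordinates
of $z$. By absolute continuity of the integral, the right side is small
for all small balls near a point off the axis. Under the additional
hypothesis, it tends to zero with $s$ uniformly in $z\in\R^3$.

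After rescaling, \eqref{eq:sharp} gives a local $L^4$ bound for
$\nabla u$. The equation then gives local bounds in $W^{2,2}$, in
$W^{2,3}$, and in $W^{2,s}$ for every $s<\infty$. Schauder estimates bound
the higher derivatives. In the second case all these bounds are uniform
in $z$.
\end{proof}

\subsection{The radial identities}

Put $b=\ell-cp$, so that $B_c=\av b$, and set
\[
H(r)=\int_r^\infty\frac{2a(r')}{r'}\dd r'\ge0 .
\]

\begin{proposition}[Radial balance]\label{prop:balance}
One has $a-b=H$ almost everywhere, $B_c(u)=0$, and
\begin{gather}
\int_R^\infty b\,r\dd r=-\int_0^Rb\,r\dd r=\tfrac12R^2H(R)\in[0,A]
\qquad(R>0),\label{eq:tail}\\
\int_0^\infty(a+\ell)\dd r=c\int_0^\infty p\dd r<\infty .\label{eq:unweighted}
\end{gather}
\end{proposition}

\begin{proof}
On $\Pi$, the scalar product of \eqref{eq:main} with $u_r$ gives
\[
\tfrac12\partial_r\bigl(|u_r|^2-|u_x|^2-h^2\bigr)+r^{-1}|u_r|^2+cq
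+\partial_x(u_x\cdot u_r)=0 .
\]
Integration in $x$ yields $(a-b)'=-2a/r$ in $\mathcal D'(0,\infty)$. Since
$\av{|a-b|}<\infty$, it follows that $a-b=H$. Consequently
\[
(r^2H)'=-2rb,\qquad (rH)'=-(a+b).
\]
Now $R^2H(R)=\int_R^\infty2a\,(R/r)^2\,r\dd r$ is at most $2A$. By
dominated convergence it tends to zero both as $R\to0$ and as
$R\to\infty$. This proves \eqref{eq:tail} and $B_c(u)=0$.

The second derivative identity gives
\[
\int_R^\infty(a+\ell)\dd r=RH(R)+c\int_R^\infty p\dd r .
\]
By \eqref{eq:p} and \eqref{eq:radial}, $p\in L^1(0,\infty)$. Since
$-b\le|c||p|$, equation \eqref{eq:tail} shows that
$0\le RH(R)\le2|c|\int_0^R|p|\dd r$. Letting $R\to0$ proves
\eqref{eq:unweighted}.
\end{proof}

\subsection{Smoothness on the axis}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
After a rotation about $e_3$, the solution belongs to $\X$. By
\eqref{eq:unweighted}, $\int_\Pi|\nabla u|^2\dd x\dd r<\infty$, so
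Lemma~\ref{lem:criterion} applies.
\end{proof}

Since $\nabla u$ is bounded and $u-e_1\in L^6$, the solution tends to
$e_1$ at infinity. We also record the longitudinal Pohozaev identity. With
$\nabla'=(\partial_2,\partial_3)$, the scalar product of \eqref{eq:main}
with $u_x$ reads
\[
\tfrac12\partial_x\bigl(|u_x|^2-|\nabla'u|^2-h^2\bigr)
+\nabla'\cdot(u_x\cdot\nabla'u)=0 .
\]
Test this with $x\chi(\cdot/L)$, where $\chi\in C_c^\infty(\R^3)$ equals
one near the origin, and let $L\to\infty$. This gives
\begin{equation}\label{eq:pohozaev}
K=A+V .
\end{equation}

\section{A comparison map below the ring threshold}\label{sec:comparison}

We now exhibit an admissible map whose level is below that of a collapsed
ring. Its slices are ellipses in an equal-area chart of the sphere, which
reduces the estimate to integrals of polynomials.

\begin{proposition}[The strict inequality]\label{prop:comparison}
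There is $u\in\X$ with $B_{3/4}(u)<0$ and $A(u)<8\pi/3$. In particular,
$c_*<3/4$.
\end{proposition}

\begin{proof}
\emph{The chart.}
For $\psi=\psi_1+i\psi_2$ with $|\psi|^2<2$, put $h=1-|\psi|^2$ and
$u=(\sqrt{1+h}\,\psi,h)\in\Sph^2$. Then
\[
|\mathrm du|^2=(1+h)|\mathrm d\psi|^2+\frac{3+h}{4(1+h)}\,\mathrm dh^2,
\qquad \omega=2\dd\psi_1\wedge\mathrm d\psi_2 .
\]
By convexity,
\begin{equation}\label{eq:chord}
\frac{3+h}{4(1+h)}\le\frac56-\frac h3\qquad(-\tfrac14\le h\le1).
\end{equation}

\emph{The map.}
Set $s=r^2/2$, $T=\sech^2x$ and $\kappa=\min\{1,e^{1/8-s}\}$. Define
\[
\psi=1-2\kappa T+i\sqrt{5\kappa}\,\sech x\tanh x .
\]
With $y=5-4\kappa\ge1$, we have $h=\kappa T(yT-1)\ge-\kappa/(4y)\ge-1/4$.
The map $u$ is Lipschitz, and $u-e_1$ and $\nabla u$ decay exponentially,
so $u\in\X$. Its area function is
\[
p=2\int_\R(1-\psi_1)\,\partial_x\psi_2\dd x
=4\sqrt5\,\kappa^{3/2}\int_\R(2\sech^5x-\sech^3x)\dd x
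=\pi\sqrt5\,\kappa^{3/2}.
\]

\emph{Integration in $x$.}
Differentiation gives
\begin{align*}
|\psi_x|^2&=5\kappa T-4\kappa yT^2(1-T),&
h_x^2&=4\kappa^2T^2(1-T)(2yT-1)^2,\\
\kappa^2|\psi_\kappa|^2&=4\kappa^2T^2+\tfrac54\kappa T(1-T),&
h_\kappa&=T\bigl((5-8\kappa)T-1\bigr).
\end{align*}
The numbers $I_n=\int_\R T^n\dd x$ satisfy $I_1=2$ and
$I_{n+1}=\frac{2n}{2n+1}I_n$. Hence
\begin{align*}
Y_0&:=\int h^2
 &&=\tfrac1{105}(1420\kappa^2-2944\kappa^3+1536\kappa^4),\\
Y_1&:=\int(1+h)|\psi_x|^2
 &&=\tfrac1{315}(1470\kappa+5404\kappa^2-2368\kappa^3-2048\kappa^4),\\
Y_2&:=\int h_x^2
 &&=\tfrac1{315}(9296\kappa^2-17408\kappa^3+8192\kappa^4),\\
Y_3&:=\int hh_x^2
 &&=\tfrac1{45045}(2887744\kappa^3-8394240\kappa^4
 +8126464\kappa^5-2621440\kappa^6),\\
Z_1&:=\kappa^2\!\int(1+h)|\psi_\kappa|^2
 &&=\tfrac1{210}(175\kappa+1250\kappa^2+2784\kappa^3-3072\kappa^4),\\
Z_2&:=\kappa^2\!\int h_\kappa^2
 &&=\tfrac1{105}(1420\kappa^2-5888\kappa^3+6144\kappa^4),\\
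Z_3&:=\kappa^2\!\int hh_\kappa^2
 &&=\tfrac1{3465}(152624\kappa^3-780160\kappa^4
 +1277952\kappa^5-655360\kappa^6).
\end{align*}
We have $\kappa_r=0$ for $s<1/8$ and $\kappa_r^2=2s\kappa^2$ for $s>1/8$.
Thus \eqref{eq:chord} yields
\[
2v=Y_0,\qquad 2k\le Y_1+\tfrac56Y_2-\tfrac13Y_3,\qquad
a\le\mathbf 1_{\{s>1/8\}}\,s\bigl(Z_1+\tfrac56Z_2-\tfrac13Z_3\bigr).
\]

\emph{Integration in $r$.}
Here $r\dd r=\mathrm ds$, and for $n>0$
\[
\int_0^\infty\kappa^n\dd s=\frac18+\frac1n,\qquad
\int_{1/8}^\infty s\kappa^n\dd s=\frac1{8n}+\frac1{n^2}.
\]
The integrals $\int_0^\infty Y_j\dd s$ and $\int_{1/8}^\infty sZ_j\dd s$
are therefore rational. With errors below $10^{-4}$, their values are
\[
\begin{array}{cccc|ccc}
Y_0&Y_1&Y_2&Y_3&Z_1&Z_2&Z_3\\ \hline
1.0873&10.0886&2.8677&1.1594&3.4516&1.1447&0.4002
\end{array}
\]
It follows that
\[
A<4.28,\qquad K<6.05,\qquad V<0.544,\qquad
P=\tfrac{19}{24}\pi\sqrt5>5.56 .
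\]
Finally, apply \eqref{eq:dilation} with $\sigma=1.95$ and $\lambda=1$. The
resulting map satisfies
\[
B_{3/4}<3.103+1.061-4.17<0,\qquad A<8.35<\frac{8\pi}3 .
\]
It is also admissible at speeds slightly below $3/4$, so $c_*<3/4$.
\end{proof}

\section{Compactness and the subsonic waves}\label{sec:compactness}

This section shows that constant weak limits can be avoided below the
threshold. We state the estimate for all speeds up to $1$, because it is
used again in the sonic limit.

\subsection{The cost of vanishing}

We say that a sequence $u_n\in\X$ \emph{vanishes} if
$u_n(\cdot+x_n,\cdot)\to e_1$ in $L^2_{\rm loc}(\R^3)$ for every choice of
$x_n\in\R$. Suppose that a sequence of bounded energy does not vanish.
Then a subsequence of its translates converges weakly in $H^1_{\rm loc}$
to a map in $\X\setminus\{e_1\}$.

\begin{proposition}[Vanishing below the threshold]\label{prop:vanishing}
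Let $c_n\in(0,1]$ tend to $c>0$. Let $u_n\in\X$ be a vanishing sequence of
bounded energy with $B_{c_n}(u_n)\le0$ and $\limsup A(u_n)<2\pi/c$. Then
\[
\Lambda_n:=(1-c_n)\bigl(K(u_n)+V(u_n)\bigr)+c_nG(u_n)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Fix $\vartheta<1$ such that, for all sufficiently small
$\delta\in(0,1/2)$,
\[
(1+2\delta)^2c\limsup A(u_n)<2\pi\vartheta .
\]
For such a $\delta$, choose $\phi$ as in Lemma~\ref{lem:area} with
$\phi'\le1+2\delta$. Let $\mu$ be the measure $r\dd x\dd r$. Below, $o(1)$
refers to $n\to\infty$ with $\delta$ fixed.

\emph{The region far from $e_1$.}
The functions $f_n=(|u_n-e_1|-\delta/4)_+$ are bounded in $H^1(\R^3)$. A
unit ball at distance $\rho$ from the axis has at least $\rho/C$ disjoint
rotated copies, so the integral of $f_n^2$ over it is at most $C/\rho$.
Together with vanishing, this gives $\sup_z\|f_n\|_{L^2(B_1(z))}\to0$. By
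Lions' lemma~\cite[Lemma~I.1]{Lions}, $f_n\to0$ in $L^3(\R^3)$. Therefore
\begin{equation}\label{eq:measure}
\mu(\Gamma_n)\to0,\qquad\text{where }\Gamma_n=\{|u_n-e_1|>\delta/2\}.
\end{equation}
Let $\Sigma_n=\{|h_n|>\delta\}\subset\Gamma_n$ and
$K_n^*=\frac12\int_{\Sigma_n}|\partial_xu_n|^2\dd\mu$. By
\eqref{eq:measure} and Cauchy--Schwarz,
\begin{equation}\label{eq:sigma}
\int_{\Sigma_n}\mathsf l\dd\mu=K_n^*+o(1),\qquad
\int_{\Sigma_n}\mathsf g\dd\mu=K_n^*+o(1),\qquad
\int_{\Sigma_n}|\alpha(\partial_xu_n)|\dd\mu=o(1).
\end{equation}
In particular, $K_n^*\le\Lambda_n+o(1)$.

\emph{The quantised part of the momentum.}
Since $\phi'(h_n)=0$ outside $\Sigma_n$, we have
$\av{|N_n'|}\le2(1+2\delta)(A(u_n)K_n^*)^{1/2}$. Thus \eqref{eq:radial}
gives
\[
\av{N_n^2}\le2(1+2\delta)^2A(u_n)K_n^* .
\]
Let $\mathcal E_n$ be the set of radii at which
$\sup_x|u_n-e_1|>\delta$. On almost every such slice,
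$\int\mathbf 1_{\Gamma_n}|\partial_xu_n|\dd x\ge\delta/2$. Hence
$\av{\mathbf 1_{\mathcal E_n}}\to0$ by \eqref{eq:measure}, and so
$\av{\mathbf 1_{\mathcal E_n}|N_n|}\to0$. Outside $\mathcal E_n$,
Lemma~\ref{lem:area} gives $N_n\in4\pi\Z$, whence $N_n\le N_n^2/(4\pi)$.
It follows that
\begin{equation}\label{eq:quantised}
c_n\av{N_n}\le\frac{c_n(1+2\delta)^2A(u_n)}{2\pi}K_n^*+o(1)
\le\vartheta\Lambda_n+o(1).
\end{equation}

\emph{The constraint.}
Outside $\Sigma_n$ we have $\alpha(u_x)=h\theta_x$ and
$\frac12h^2\theta_x^2\le\delta^2|u_x|^2$. There \eqref{eq:densities}
gives
\[
\mathsf l-c_n\alpha(u_x)\ge(1-c_n)\mathsf l+c_n\mathsf g-\delta^2|u_x|^2 .
\]
Combining this with \eqref{eq:split}, \eqref{eq:sigma} and
\eqref{eq:quantised}, we obtain
\[
0\ge B_{c_n}(u_n)\ge(1-\vartheta)\Lambda_n-2\delta^2K(u_n)-o(1).
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Conclusion of the subsonic proof}

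Let $u\in\X$ be a nonconstant solution with speed $c>0$. By
Proposition~\ref{prop:balance}, $B_c(u)=0$, so
$J_c(u)=2\pi A(u)\ge2\pi\,\mathfrak m(c)$. By
Theorem~\ref{thm:regularity}, $u$ is smooth with bounded derivatives. To
prove Theorem~\ref{thm:main} at a speed $c>c_*$, it therefore suffices to
find a nonconstant weak solution in $\X$ with $A\le\mathfrak m(c)$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $c_*<c<1$]
Take a minimising sequence $u_n$ for $\mathfrak m(c)<2\pi/c$. A
nonconstant map in $\X$ has $K>0$. By a radial dilation we may thus assume
that $K(u_n)+V(u_n)=1$. The energies are then bounded and
$\Lambda_n\ge1-c$, so the sequence does not vanish, by
Proposition~\ref{prop:vanishing}. After translation and extraction,
$u_n\rightharpoonup u\in\X\setminus\{e_1\}$ and $A(u)\le\mathfrak m(c)$.

No field $\Phi$ satisfies both $A'(u)[\Phi]<0$ and $B_c'(u)[\Phi]<0$.
Otherwise, for a fixed small $\tau>0$ and all large $n$,
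Lemma~\ref{lem:rotation} would give $B_c(u_n^\tau)<0$ and
$A(u_n^\tau)<\mathfrak m(c)$, which is impossible. Both linear functionals
are nonzero by Lemma~\ref{lem:nondegenerate}. Hence
\[
A'(u)+\lambda^2B_c'(u)=0\qquad\text{for some }\lambda>0 .
\]
By \eqref{eq:dilation}, the map $u(x,r/\lambda)$ solves
\eqref{eq:conservation} and has the same value of $A$.
\end{proof}

\section{The sonic limit}\label{sec:sonic}

It remains to treat $c=1$. We do this by passing to the limit in the waves
just obtained, using bounds that are independent of the speed.

\begin{proposition}[Uniform bounds]\label{prop:uniform}
There is an absolute constant $C$ such that every nonconstant solution
$u\in\X$ with speed $c\in[3/4,1]$ and $A(u)\le9$ satisfies $E(u)\le C$ and
$G(u)\ge1/C$.
\end{proposition}

Until this is proved, $u$ is such a solution, $\varepsilon=10^{-5}$, and
$C$ denotes absolute constants. Proposition~\ref{prop:balance} gives
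$b\le a$ and $\av b=0$, so
\begin{equation}\label{eq:b}
\av{|b|}\le2A\le18 .
\end{equation}

\subsection{Coercivity outside a cylinder}

We first show that $b$ controls $g$ on slices of small area, up to an
error that \eqref{eq:radial} can absorb.

\begin{lemma}[Slices of small area]\label{lem:slice}
For almost every $r$ with $|p(r)|\le\varepsilon$,
\begin{equation}\label{eq:coercive}
b\ge\tfrac14g-144\varepsilon w^2 .
\end{equation}
If $\ell\ge2\varepsilon$, then $\ell\le2b$. If $\ell<2\varepsilon$, then
\begin{equation}\label{eq:smallslice}
\sup_xh^2\le2\sqrt{\ell g},\qquad \ell\le3|w|+11g,\qquad
\ell^2\le9w^2+44\varepsilon g .
\end{equation}
\end{lemma}

\begin{proof}
If $\ell\ge2\varepsilon$, then $b\ge\ell-\varepsilon\ge\ell/2\ge g/4$ by
\eqref{eq:w}. Suppose that $\ell<2\varepsilon$. By Lemma~\ref{lem:small},
$h^2\le1/2$ and $p=\int h\theta_x$. Using \eqref{eq:densities}, we get
\[
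\int h_x^2\le2g,\qquad\int(\theta_x-h)^2\le4g,\qquad
\int\theta_x^2\le4\ell .
\]
The first bound in \eqref{eq:smallslice} now follows from
\eqref{eq:height}. Since $2w=\int\theta_x^2-\int(\theta_x-h)^2$, we also
have $\int\theta_x^2\le2|w|+4g$. Hence $k\le|w|+3g$ and $v\le2|w|+8g$,
which gives the second bound. Multiplying it by $\ell$ and using
$3|w|\ell\le\frac12\ell^2+\frac92w^2$ gives the third.

By \eqref{eq:densities} and these estimates,
\[
\ell-p\ge g-4\ell^{3/2}g^{1/2}\ge\tfrac12g-8\ell^3
\ge\bigl(\tfrac12-704\varepsilon^2\bigr)g-144\varepsilon w^2 .
\]
Since $b\ge c(\ell-p)$ and $3/4\le c\le1$, this proves
\eqref{eq:coercive}.
\end{proof}

Let $R\ge0$ be the smallest number such that $|p|\le\varepsilon$ on
$(R,\infty)$, and put $G_R=\int_R^\infty g\,r\dd r$.

\begin{lemma}[The core cylinder]\label{lem:core}
One has $0<R\le C$ and $|p(R)|=\varepsilon$. Moreover,
\[
G_R+\int_R^\infty w^2\,r\dd r+\int_0^R\ell\,r\dd r\le C .
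\]
\end{lemma}

\begin{proof}
By \eqref{eq:radial} and \eqref{eq:w},
\begin{equation}\label{eq:wbounds}
\sup_{r>R}r|w|\le2\sqrt{AG_R},\qquad\int_R^\infty w^2\,r\dd r\le2AG_R .
\end{equation}
Integrating \eqref{eq:coercive} therefore gives
\[
\int_R^\infty b\,r\dd r\ge\bigl(\tfrac14-288\varepsilon A\bigr)G_R
\ge\tfrac18G_R .
\]
If $R=0$, the left side is $B_c(u)=0$. Then $G=0$, which gives $h_x=0$,
hence $h=0$, and then $u_x=0$. This contradicts $u\ne e_1$. Thus $R>0$,
and $|p(R)|=\varepsilon$ by continuity. By \eqref{eq:tail}, $G_R\le8A$.

For $r>R$, Lemma~\ref{lem:slice} gives $\ell\le3|w|+11g+2|b|$. Together
with \eqref{eq:b} and \eqref{eq:wbounds}, this implies
$\int_R^{R+1}(a+\ell)\dd r\le C/R$. By Lemma~\ref{lem:small} and
\eqref{eq:p},
\[
\varepsilon=|p(R)|\le\int_R^{R+1}(|p|+|p'|)\dd r\le\frac CR ,
\]
so $R\le C$.

Finally, let $L=\int_0^R\ell\,r\dd r$. Since $\int_0^Rb\,r\dd r\le0$ by
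\eqref{eq:tail},
\[
L\le\int_0^R|p|\,r\dd r\le\frac{\varepsilon R^2}2
+\frac12\int_0^R|p'|\,r^2\dd r\le\frac{\varepsilon R^2}2+R\sqrt{AL}.
\]
Hence $L\le C$.
\end{proof}

\subsection{A uniform energy estimate}

The remaining energy lies in the far field. We estimate it through the
cubic quantity
\[
I=\int_{\R^3}|h|\bigl(|\nabla u|^2+h^2\bigr).
\]

\begin{lemma}[The height in $L^2$]\label{lem:fourier}
One has $\|h\|_{L^2(\R^3)}\le CI$.
\end{lemma}

\begin{proof}
Set $j=u_1\nabla u_2-u_2\nabla u_1$ and $F=(|\nabla u|^2+h^2)h$. The third
components of \eqref{eq:main} and \eqref{eq:conservation} are
\[
\Delta h-h+cj_1=-F,\qquad\dive j=c\,\partial_1h .
\]
For $i=2,3$, let
$F_i=\partial_ij_1-\partial_1j_i=2(\partial_iu\times\partial_1u)\cdot e_3$.
This cross product is parallel to $u$, so $|F_i|\le|h||\nabla u|^2$. Since
$\Delta j_1=c\,\partial_1^2h+\partial_2F_2+\partial_3F_3$, we obtain
\[
(\Delta^2-\Delta+c^2\partial_1^2)h=-\Delta F-c(\partial_2F_2+\partial_3F_3).
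\]
Write $\xi'=(\xi_2,\xi_3)$. Because $c\le1$, the symbol on the left is at
least $|\xi|^4+|\xi'|^2$. The $L^1$ norms of $F$, $F_2$ and $F_3$ are at
most $I$. Hence, almost everywhere,
\[
|\widehat h(\xi)|\le C\,\frac{|\xi|^2+|\xi'|}{|\xi|^4+|\xi'|^2}\,I
\le\frac{CI}{|\xi|^2+|\xi'|}.
\]
The function $(|\xi|^2+|\xi'|)^{-2}$ is integrable on $\R^3$. Indeed, it
is at most $|\xi|^{-4}$, and its integral over $|\xi'|\le1$ at fixed
$\xi_1$ is at most $C(1+|\log|\xi_1||)$. Plancherel's theorem completes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We have $I\le4\pi(A+\av{\ell\sup_x|h|})$. We estimate the last integral
over three sets of radii. The set $r<R$ contributes at most $C$, by
Lemma~\ref{lem:core}. So does the set where $r>R$ and
$\ell\ge2\varepsilon$, because $\ell\le2b$ there. On the remaining set
$S$, we use \eqref{eq:smallslice}, H\"older's inequality and
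Lemma~\ref{lem:core}:
\[
\int_S\ell\sup_x|h|\,r\dd r\le\sqrt2\int_Sg^{1/4}\ell^{5/4}\,r\dd r
\le\sqrt2\,G_R^{1/4}(K+V)^{1/4}\Bigl(\int_S\ell^2\,r\dd r\Bigr)^{1/2}
\le C(K+V)^{1/4}.
\]
Lemma~\ref{lem:fourier} and \eqref{eq:pohozaev} now give
\[
V^{1/2}\le C\bigl(1+(A+2V)^{1/4}\bigr).
\]
Thus $V\le C$, and $E=4\pi(A+V)\le C$.

For the lower bound, \eqref{eq:unweighted} shows that $\int p\dd r\ge0$.
As $c\le1$, it then gives $\int(a+k)\dd r\le\int w\dd r$. By \eqref{eq:p},
\eqref{eq:radial} and \eqref{eq:w},
\[
\varepsilon=|p(R)|\le\int_0^\infty(a+k)\dd r\le\int_0^\infty w\dd r
\le2\sqrt{AG}.
\]
Hence $G\ge\varepsilon^2/36$.
\end{proof}

\subsection{Conclusion of the sonic proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $c=1$]
Choose $c_n\in[3/4,1)$ with $c_n\to1$, and let $u_n$ be the solutions
obtained in Section~\ref{sec:compactness}. They satisfy $B_{c_n}(u_n)=0$
and
\[
c_nA(u_n)=c_n\mathfrak m(c_n)\le\tfrac34\,\mathfrak m(\tfrac34)<2\pi .
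\]
In particular, $A(u_n)\le9$. By Proposition~\ref{prop:uniform}, their
energies are bounded and $G(u_n)\ge1/C$. By
Proposition~\ref{prop:vanishing}, the sequence does not vanish. After
translation and extraction, $u_n\rightharpoonup u\in\X\setminus\{e_1\}$.
Equation \eqref{eq:conservation} passes to the limit, since the maps
converge strongly and their gradients weakly in $L^2_{\rm loc}$. Thus $u$
is a nonconstant finite-energy solution with speed $1$, and
$A(u)\le\liminf\mathfrak m(c_n)$.

It remains to check that $A(u)\le\mathfrak m(1)$. Let
$\tilde u\in\X\setminus\{e_1\}$ satisfy $B_1(\tilde u)\le0$. By
Lemmas~\ref{lem:rotation} and~\ref{lem:nondegenerate}, an arbitrarily
small rotation of $\tilde u$ has $B_1<0$. This rotated map is admissible
at speed $c_n$ for large $n$. Hence
$\limsup\mathfrak m(c_n)\le A(\tilde u)$, and taking the infimum over
$\tilde u$ completes the proof.
\end{proof}

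\end{document}
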